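\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tb}{\overline{\mathbf{T}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ansha}{|\Sha(A_f)|_{\rm an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{thm}[lem]{Theorem}

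\begin{document}

\title{Squareness of the winding element and\\ special $L$-values of twists modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a prime and let $\m$ be a non-Eisenstein maximal ideal of the
Hecke algebra $\T$ of $J_0(N)$, of residue characteristic $p\ge5$. Assume
that the Galois representation attached to $\m$ does not split at $p$; this
is automatic if $\m$ is non-ordinary or if $p=N$. We prove that there is an
odd quadratic twist whose special $L$-value has algebraic part prime to $\m$.
This is, one maximal ideal at a time, the non-vanishing that Agashe assumed
in his theorem on squareness of special $L$-values. We deduce that the
winding element is a generator of the homology at $\m$ times the square of an
element of $\T_\m$. Both results extend to odd squarefree levels at which the
representation is minimal. The proof uses traces of singular moduli modulo
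$p$, and no Iwasawa theory. With known results at the remaining maximal
ideals, it follows that for every newform quotient of prime level and
analytic rank zero, the odd part of the analytic order of the
Shafarevich--Tate group is a perfect square.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N$ be a positive integer and let $\T$ be the Hecke algebra of $J_0(N)$.
For a newform $f$ of weight $2$ on $\Gamma_0(N)$, with annihilator
$I_f\subset\T$, put $A_f=J_0(N)/I_fJ_0(N)$. Write $\Omega(A_f)$ for the real
volume of $A_f$ and $c_\ell(A_f)$ for its Tamagawa numbers. If
$L(A_f,1)\ne0$, then $A_f(\Q)$ and the Shafarevich--Tate group $\Sha(A_f)$
are finite, and the \emph{analytic order} of $\Sha(A_f)$ is the rational
number
\[
\ansha=\frac{L(A_f,1)}{\Omega(A_f)}\cdot
\frac{|A_f(\Q)|\cdot|A_f^\vee(\Q)|}{\prod_{\ell\mid N}c_\ell(A_f)} .
\]

\begin{conj}[Birch and Swinnerton-Dyer]
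If $L(A_f,1)\neq0$, then $\ansha=|\Sha(A_f)|$.
\end{conj}

Suppose that $N$ is prime and that $q$ is an odd prime not dividing the
numerator of $\frac{N-1}{12}$. Because of the Cassels--Tate pairing, the
conjecture forces $L(A_f,1)/\Omega(A_f)$ and $\ansha$ to have even valuation
at $q$. Agashe \cite[Theorem~3.2]{Ag} proved that they do, under the following
hypothesis:

\smallskip\noindent
(*) for some negative fundamental discriminant prime to $N$, the algebraic
part of the special $L$-value of the corresponding twist of $A_f$ is non-zero
and prime to $q$.

\smallskip
In this article we prove non-vanishing statements of this kind, and we refine
the conclusion from a statement about valuations to an identity in the Hecke
algebra. Section~\ref{sec:twists} contains the non-vanishing theorem.
Section~\ref{sec:overQ} contains the theorems on squareness, and says what
remains open. In Section~\ref{sec:half} we show that a module of forms of
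half-integral weight is free over the Hecke algebra. In
Section~\ref{sec:traces} we use this to find a sum over CM points that is
non-zero modulo $p$. The theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:app} is an appendix on a generating series of traces.

We shall use the following notation. Let $H^+$ and $H^-$ be the eigenspaces
of complex conjugation on $H_1(X_0(N),\Z)$. We count $1$ as a fundamental
discriminant. If $\delta$ is a fundamental discriminant, with quadratic
character $\chi_\delta$, put
\[
e_\delta=\sum_{a\bmod\delta}\chi_\delta(a)\{-a/|\delta|,\infty\}.
\]
By the Manin--Drinfeld splitting, we view $e_\delta$ in $H^\pm\otimes\Q$,
where $\pm$ is the sign of $\delta$. Up to sign, $e_1$ is the winding element.
For a newform $f$, Birch's formula gives
\begin{equation}\label{eq:birch}
\int_{e_\delta}2\pi if(z)\,dz=\pm\sqrt\delta\,L(f\otimes\chi_\delta,1).
\end{equation}

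Let $\m$ be a maximal ideal of $\T$ of odd residue characteristic $p$, and let
$\rb$ be its Galois representation, with coefficients in $\overline\F_p$. A
subscript $\m$ denotes completion. If $\rb$ is irreducible, then
$e_\delta\in H^\pm_\m$. The modules $H^\pm_\m$ are free of rank one over
$\T_\m$ if $N$ is prime \cite[II.15--18]{Ma}, and also if $p\nmid N$ and $\rb$
is irreducible \cite[Theorem~5.2]{Ri}. In these cases write $e_\delta=ty$,
where $y$ is a generator and $t\in\T_\m\otimes\Q$. View $f$ as a homomorphism
on $\T$, and for a prime $\lambda$ of its coefficient field lying over $\m$,
put
\[
v_\lambda(f,\delta)=\ord_\lambda f(t).
\]
This is the valuation of (\ref{eq:birch}) divided by the canonical period
of $f$.

\section{Special $L$-values of twists}\label{sec:twists}

Consider the following hypothesis on $N$ and $\m$.

\smallskip\noindent
(H) The level $N$ is odd and squarefree, $p\ge5$, and either $p\nmid N$ or
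$N=p$. The representation $\rb$ is irreducible and is ramified at every prime
$\ell\neq p$ dividing $N$. Its restriction to a decomposition group at $p$ is
not a direct sum of two characters.

\smallskip
If $N$ is prime and $\rb$ is irreducible, then the condition on ramification
holds by level lowering \cite{Ri}. For the same reason $\rb$ is not finite at
$p$ when $N=p$, and then the last condition holds too. The last condition also
holds whenever $\m$ is non-ordinary.

\begin{thm}\label{thm:twist}
Assume {\rm(H)}. There is a negative fundamental discriminant $\delta$ such
that $e_\delta$ generates the $\T_\m$-module $H^-_\m$. Thus
$v_\lambda(f,\delta)=0$ for every newform $f$ and every prime $\lambda$ over
$\m$. If $p\nmid N$, then $\delta$ can be taken prime to $pN$.
\end{thm}

We prove this in Section~\ref{sec:proofs}. If $p\ne N$ and $\m$ is the only
maximal ideal containing $p$ and $I_f$, as happens for elliptic curves, then
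the theorem gives (*) for $q=p$. In general $\delta$ depends on $\m$, and for
$N=p$ it is divisible by $p$. Neither point matters for squareness.

Statements of this type were conjectured by Prasanna \cite{Pr}, in connection
with a question of Kolyvagin on Shafarevich--Tate groups of twists. For a
fixed $f$, the theorems of Ono and Skinner \cite{OS} and of Bruinier
\cite{Bru} give non-vanishing modulo all but finitely many primes. As is
explained in \cite[\S3]{Ag}, they do not apply to a prescribed prime. They use
a period defined by a form of half-integral weight, and its ratio to the
canonical period is unknown.

Our proof draws on several known ideas. Taylor--Wiles primes were used to
prove freeness by Diamond \cite{Di} and Fujiwara, and we use the form of their
argument due to Brochard \cite{Bro}. The generating series of traces are those
of Zagier \cite{Za}, Duke--Jenkins \cite{DJ} and Miller--Pixton \cite{MP}; for
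earlier work on their congruences, see \cite{AO,Gu}. The passage from
supersingular points to quaternionic forms is Serre's \cite{Se2}. The new step
is Proposition~\ref{prop:period}. If all the relevant sums over CM points
vanished modulo $p$, then a series of traces would be a series in $q^p$, and
the residue theorem would contradict the freeness.

\section{Special $L$-values over $\Q$}\label{sec:overQ}

\begin{thm}\label{thm:hecke}
Assume {\rm(H)}, and let $\delta$ be a positive fundamental discriminant prime
to $N$, for example $\delta=1$. There are a generator $y$ of $H^+_\m$ and an
element $\sigma\in\T_\m$ such that
\[
e_\delta=\sigma^2y .
\]
In particular, $v_\lambda(f,\delta)$ is even whenever $\lambda$ lies over $\m$
and $L(f\otimes\chi_\delta,1)\ne0$.
\end{thm}

\begin{thm}\label{thm:sq}
Let $N$ be prime, and let $f$ be a newform of weight $2$ on $\Gamma_0(N)$ with
$L(A_f,1)\neq0$. For every odd prime $q$, the integer $\ord_q(\ansha)$ is even
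and non-negative. If $q$ does not divide the numerator of $\frac{N-1}{12}$,
then this integer equals $\ord_q\big(L(A_f,1)/\Omega(A_f)\big)$.
\end{thm}

Both theorems are proved in Section~\ref{sec:proofs}. Theorem~\ref{thm:sq}
contains Agashe's theorem with (*) deleted. Theorem~\ref{thm:hecke} says more:
the algebraic parts of the special $L$-values have square roots that satisfy
every congruence satisfied by the newforms. One consequence is the following.
Its special case of one congruence modulo a prime was obtained under (*) in
\cite[Proposition~3.3]{Ag}.

\begin{prop}
Assume {\rm(H)}. Let $J\subset\T_\m$ be the common kernel of the newforms $g$
belonging to $\m$ with $L(g,1)=0$. Then
$v_\lambda(f,1)\ge2\ord_\lambda f(J)$ for every newform $f$ and every
$\lambda$ over $\m$.
\end{prop}

\begin{proof}
Write $e_1=\sigma^2y$. If $L(g,1)=0$, then $g(\sigma)=0$ by (\ref{eq:birch}).
Hence $\sigma\in J$.
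\end{proof}

We compare these results with what has been learned about the Birch and
Swinnerton-Dyer formula since \cite{Ag}. Its $\lambda$-part in rank zero is
known at good ordinary primes by the work of Kato and Skinner--Urban
\cite{SU,Sk}, and at good non-ordinary primes by that of
Castella--Liu--Wan \cite{CLW}, under hypotheses that hold at odd
non-Eisenstein primes when $N$ is prime. The case $q\ne N$ of
Theorem~\ref{thm:sq} can be deduced from those results and from \cite{Ma,Em}.
We shall use them only when $q=3$ or $\rb$ splits at $q$. For elliptic curves,
the whole formula in rank at most one is announced in \cite{OAI}. These
results concern one newform at a time, and they do not produce a twist with
unit $L$-value. A main conjecture in families, such as the one proved in
\cite{FW} under other hypotheses, may offer a different route to cases of
Theorem~\ref{thm:hecke}. To our knowledge, Theorems~\ref{thm:twist}
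and~\ref{thm:hecke} are new, as is the case $q=N$ of Theorem~\ref{thm:sq} in
dimension greater than one.

One would like to have Theorems~\ref{thm:twist} and~\ref{thm:hecke} at every
odd non-Eisenstein maximal ideal of prime level. We have not proved them when
$p=3$, or when $\rb$ splits at $p$; in the split case Lemma~\ref{lem:weights}
fails because of companion forms. We prove nothing at the prime $2$.

\section{Forms of half-integral weight}\label{sec:half}

In this section and the next we assume (H). Put
\[
(s,M)=\begin{cases}(2,N)&\text{if }p\nmid N,\\ (1,1)&\text{if }N=p,\end{cases}
\qquad\qquad \kappa=s+\frac{p-1}2 .
\]
Identify $\C$ with $\overline\Q_p$. Let $O$ be the ring of integers of a
finite extension of $\Q_p$, enlarged whenever necessary, with uniformizer
$\varpi$ and residue field $k\supset\T/\m$. A bar denotes reduction modulo
$\varpi$. In Fourier expansions $q=e^{2\pi iz}$, and $a_n(u)$ is the
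coefficient of $q^n$ in $u$. We write $S_w(\Gamma;k)$ for the reduction of the
lattice of cusp forms with coefficients in $O$. Let $\theta=q\,d/dq$, let
$\vartheta=\sum_{n\in\Z}q^{n^2}$, and let $A$ be the Hasse invariant.

Put $\Tb=\T_\m\otimes_{W(\T/\m)}k$, and let $\cH$ be the polynomial ring over
$O$ in the $T_\ell$ with $\ell\nmid2Np$. By the work of Wiles and
Taylor--Wiles \cite[Theorem~3.42, Proposition~4.7]{DDT}, the ring $\Tb$ is
Gorenstein and $\cH\to\Tb$ is surjective, even if finitely many $T_\ell$ are
omitted. We omit $T_\ell$ whenever $\ell$ divides the level, and we write $\m$
also for the kernel of $\cH\to k$. \emph{In weights $2s$ and $2\kappa$, we let
$T_\ell\in\cH$ act as $\ell^{1-s}$ times the usual operator.} In weight
$\kappa+\frac12$ it acts as $\ell^{1-s}T(\ell^2)$.

Let $Q$ be a squarefree product of primes $\ell\equiv1\bmod p$ not dividing
$N$; we allow $Q=1$. Let $\Delta_Q$ be the maximal $p$-quotient of
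$(\Z/Q\Z)^\times$, and let $\Gamma_Q$ be the kernel of the map
$\Gamma_0(MQ)\to\Delta_Q$ given by the lower right entry. Since $\rb$ is
irreducible and $p\ge5$, the functor $V\mapsto H^1(\Gamma_Q,V)_\m$ is exact on
representations of ${\rm GL}_2(\Z_p)$ that are finite over $O$.

\begin{lem}\label{lem:weights}
Suppose that $p\nmid N$ and $2\le w\le p+1$. If
$H^1(\Gamma_Q,\Sym^{w-2}k^2\otimes\det^i)_\m\ne0$, then $w\in\{2,p+1\}$ and
$i\equiv0\bmod p-1$.
\end{lem}

\begin{proof}
By \cite{AsS}, there is an eigenform of weight $w$ and level prime to $p$ with
representation $\rb\otimes\omega^{-i}$, where $\omega$ is the cyclotomic
character modulo $p$. We use the theorems of Deligne and Fontaine
\cite[Theorems~2.5 and~2.6]{Ed}.

Suppose that $\rb$ is irreducible at $p$. Comparing exponents of a fundamental
character of level two gives
\[
\{1-i(p+1),\ p-i(p+1)\}=\{w-1,\ p(w-1)\}\pmod{p^2-1}.
\]
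Modulo $p+1$ this gives $w\in\{2,p+1\}$. The right side is then $\{1,p\}$, so
$i\equiv0$.

Suppose that $\rb$ is reducible at $p$. By (H) it has only one quotient of
dimension one there, and that quotient is unramified. The form of weight $w$
is ordinary, so $\rb\otimes\omega^{-i}$ also has an unramified quotient. Hence
$i\equiv0$, and the determinant gives $w\equiv2\bmod p-1$.
\end{proof}

\begin{lem}\label{lem:theta}
The operator $\theta^{s-1}$ is an isomorphism
\[
S_2(\Gamma_Q\cap\Gamma_0(N);k)_\m\longrightarrow S_{2\kappa}(\Gamma_Q;k)_\m .
\]
It commutes with $\cH$, with $\Delta_Q$, and with $U_\ell$ for $\ell\mid Q$.
\end{lem}

\begin{proof}
If $s=2$, then $2\kappa=p+3$, and $\theta$ is injective in weight $2$
\cite{Ka2}. The constituents of $\Sym^{p+1}\otimes\det^{-1}$ are $1$,
$\Sym^2\otimes\det^{-1}$ and $\Sym^{p-3}\otimes\det$. By
Lemma~\ref{lem:weights} and the Eichler--Shimura isomorphism, the two spaces
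have the same dimension.

If $s=1$, then the forms on the left are new at $p$. So their reductions have
weight $p+1$, by the trace argument of \cite[\S3]{Se1}. The dimensions agree
because the permutation module $k[\mathbf P^1(\F_p)]$ is $1\oplus\Sym^{p-1}$,
and $\m$ does not occur in weight $2$ and level prime to $p$.
\end{proof}

We recall the facts about Taylor--Wiles primes that we need
\cite[Corollary~2.45, Theorems~2.49 and~3.42, \S4.2]{DDT}. They apply because
$\rb$ is irreducible, semistable and of minimal level $N$. One can choose $Q$,
with $r$ prime factors, and a local $O[\Delta_Q]$-algebra $R_Q$ as follows.
\begin{itemize}
\item For $\ell\mid Q$, the eigenvalues $\alpha_\ell,\alpha_\ell^{-1}$ of
$\rb({\rm Frob}_\ell)$ are distinct. Let $\m_Q$ be generated by $\m$, the
$U_\ell-\alpha_\ell$, and the augmentation ideal $\mathfrak a$ of $\Delta_Q$.
\item The $O$-algebra $R_Q$ is topologically generated by $r$ elements, and
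$R_Q/(\varpi,\mathfrak a)=\Tb$.
\item $R_Q$ maps onto the algebra generated by $\cH$, the $U_\ell$ with
$\ell\mid Q$, and the diamond operators on
$S_2(\Gamma_Q\cap\Gamma_0(N);O)_{\m_Q}$. Up to an automorphism of $\Delta_Q$,
the resulting action of $\Delta_Q$ is the diamond action.
\end{itemize}
Fix such a $Q$.

\begin{lem}\label{lem:free}
If a finite $R_Q/\varpi$-module $X$ is free over $k[\Delta_Q]$, then
$X^{\Delta_Q}$ is free over $\Tb$.
\end{lem}

\begin{proof}
Brochard's theorem \cite[Theorem~1.1]{Bro} concerns a local homomorphism
$R'\to R''$ of noetherian local rings such that the embedding dimension of
$R''$ is at most that of $R'$. It says that a finite $R''$-module which is
flat over $R'$ is free over $R''$. Here $k[\Delta_Q]$ has embedding dimension
$r$, so $X$ is free over $R_Q/\varpi$. The norm identifies $X/\mathfrak aX$
with $X^{\Delta_Q}$.
\end{proof}

A form $u$ of weight $j+\frac12$ on $\Gamma_0(4)\cap\Gamma_Q$ is a
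\emph{plus form} if $a_n(u)=0$ for $(-1)^jn\equiv2,3\bmod4$. For $i=0,1$, put
$u_i=\sum_{n\equiv i\,(2)}a_n(u)q^{n/4}$. The map $u\mapsto(u_0,u_1)$
identifies plus forms with vector-valued forms on the metaplectic cover of
$\Gamma_Q$ (see \cite{LZ}). For even $j$ the representation is the unitary
Weil representation that sends the two standard generators to
\begin{equation}\label{eq:weil}
\begin{pmatrix}1&0\\0&i\end{pmatrix}\quad\text{and}\quad
\frac{1-i}2\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation}
For odd $j$ it is the complex conjugate of this.

Let $\cS_Q$ be the lattice of cuspidal plus forms of weight $\kappa+\frac12$
with coefficients in $O$. Let $\cS$ be the corresponding lattice on
$\Gamma_0(4M)$; it has a basis with coefficients in $\Z$. For a fundamental
discriminant $D_1$ with $(-1)^\kappa D_1>0$, the Shimura lift of $h\in\cS$ is
the cusp form of weight $2\kappa$ on $\Gamma_0(M)$ with
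\begin{equation}\label{eq:shim}
a_n(\Sh_{D_1}h)=\sum_{j\mid n,\ (j,M)=1}\chi_{D_1}(j)\,j^{\kappa-1}\,
a_{|D_1|n^2/j^2}(h)
\end{equation}
\cite{Ko1,Ko2}. For $\cS_Q$ we need only odd $D_1$. One replaces $M$ by $MQ$,
and $h$ by $\langle j\rangle h$ on the right, and obtains a form on $\Gamma_Q$
\cite{LZ}. The lifts carry $T(\ell^2)$, $U(\ell^2)$ and $\langle a\rangle$ to
$T_\ell$, $U_\ell$ and $\langle a\rangle^2$. We also use Kohnen's theorem
\cite[Theorem~2]{Ko1}: for odd squarefree $L$, the cuspidal plus forms of
weight $\kappa+\frac12$ on $\Gamma_0(4L)$ form a Hecke module isomorphic to
$S_{2\kappa}(\Gamma_0(L))$.

\begin{prop}\label{prop:free}
The module $\cS_\m/\varpi$ is non-zero and free over $\Tb$.
\end{prop}

\begin{proof}
We first show that $\cS_Q/\varpi$ is free over $k[\Delta_Q]$. Let $\eta$ be
Dedekind's function. The vector $\eta^3(h_0,h_1)$ has weight $\kappa+2$, and
its representation $V$ factors through ${\rm SL}_2(\Z/2^a\Z)$ for some
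$a\ge3$. Let $X$ be the modular curve of $\Gamma(2^a)\cap\Gamma_Q$ over $O$,
with Hodge bundle $\underline\omega$, and put
$\mathcal L=\underline\omega^{\kappa+2}(-{\rm div}\,\eta^3-{\rm cusps})$. By
the $q$-expansion principle, $\cS_Q$ is the module of
${\rm SL}_2(\Z/2^a\Z)$-invariants in $H^0(X,\mathcal L)\otimes V$. This group
has order prime to $p$, so $\cS_Q$ is a direct summand. Since
$\kappa+\frac12>2$, the degree of $\mathcal L$ exceeds that of the canonical
bundle, and $H^1(X_k,\mathcal L)=0$. Since $Q$ is squarefree, $\Delta_Q$ acts
freely on $X$, cusps included. By \cite{Na}, $H^0(X_k,\mathcal L)$ is
therefore free over $k[\Delta_Q]$, and so is $\cS_Q/\varpi$.

If all lifts of $h$ with odd $D_1$ vanish modulo $\varpi$, then
$\overline h_1=0$, and so $\overline h_0=0$ by (\ref{eq:weil}). Thus the lifts
embed $(\cS_Q)_{\m_Q}/\varpi$ in a product of copies of
$S_{2\kappa}(\Gamma_Q;k)_{\m_Q}$. By Lemma~\ref{lem:theta} it is an
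$R_Q$-module. In the same way $\cS_\m/\varpi$ is a $\Tb$-module. By
Lemma~\ref{lem:free}, $(\cS_Q^{\Delta_Q})_{\m_Q}/\varpi$ is free over $\Tb$.

It remains to see that the projection $\cS_\m\to(\cS_Q^{\Delta_Q})_{\m_Q}$ is
an isomorphism. No form on $\Gamma_0(MQ)$ belonging to $\m$ is new at a prime
$\ell\mid Q$, because $\alpha_\ell\ne\alpha_\ell^{-1}$. So both sides have the
same rank by Kohnen's theorem, and the rank is positive by
Lemma~\ref{lem:theta}. Let $\overline h\in\cS_\m/\varpi$ be non-zero and
killed by $\m$, and choose $D_1$ with $G=\Sh_{D_1}\overline h\ne0$. The lift
of $\overline h$ at level $MQ$ is
$\prod_{\ell\mid Q}(1-\chi_{D_1}(\ell)V_\ell)G$, where $V_\ell G=G(q^\ell)$.
Its $\m_Q$-component is the stabilization of $G$ multiplied by
\[
\prod_{\ell\mid Q}
\frac{\alpha_\ell-\chi_{D_1}(\ell)}{\alpha_\ell-\alpha_\ell^{-1}} ,
\]
which is non-zero because $\alpha_\ell\neq0,\pm1$. Hence the projection is
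injective modulo $\varpi$.
\end{proof}

We shall use the following consequence of Katz's theorem \cite{Ka2} on the
kernel of $\theta$.

\smallskip\noindent
(K) If a non-zero holomorphic form modulo $p$, of level prime to $p$, has its
expansion in $k[[q^p]]$, then its weight is $j(p-1)+j'p$ with integers
$j,j'\ge0$.

\begin{lem}\label{lem:support}
{\rm(i)} If $h\in\cS$ and $\overline h\ne0$, then $\theta\overline h\ne0$.\\
{\rm(ii)} Let $u$ be a weakly holomorphic form of half-integral weight on
$\Gamma_0(4M)$, with trivial character and coefficients in $O$. If
$\theta\overline u\ne0$, then $a_n(u)$ is a unit for some $n$ prime to $pM$.
\end{lem}

\begin{proof}
(i) Otherwise $\overline h\vartheta^p$, which has weight $p+s$, contradicts
(K).

(ii) Let $\ell\nmid2Lp$ be a prime, with $p\nmid L$. Let $u'$ be a form of
half-integral weight on $\Gamma_0(4L\ell)$ with trivial character and
coefficients in $O$, such that $\overline{u'}\in k((q^\ell))$. We claim that
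$\overline{u'}=0$. The form $u'(z/\ell)\vartheta(z)$ has integral weight on
$\Gamma_1(4L)\cap\Gamma(\ell)$. It is fixed by the lower unipotent subgroup of
${\rm SL}_2(\F_\ell)$, and the diagonal torus acts on it by the Legendre
symbol. Its reduction lies in $k((q))$, so is also fixed by the upper
unipotent subgroup. The two subgroups generate ${\rm SL}_2(\F_\ell)$, and the
claim follows.

The Rankin--Cohen bracket of $u$ with $E_{p-1}$ is a form on $\Gamma_0(4M)$
whose reduction is $\pm\theta\overline u$. For each prime $\ell\mid M$ in
turn, delete its terms with exponent divisible by $\ell$. This raises the
level only at $\ell$ and keeps the character trivial. By the claim, the
reduction stays non-zero.
\end{proof}

\section{Traces of singular moduli modulo $p$}\label{sec:traces}

Let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and
let $R$ be an Eichler order of level $M$. Let $\xi$ be the character of
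$R_p^\times$ obtained from $x\mapsto x^{(s-1)(p-1)}$ on $\F_{p^2}^\times$ by
Teichm\"uller lifting. Put
\[
\cP=\{\varphi:B^\times\backslash\widehat B^\times\to O\ :\
\varphi(xu)=\xi(u_p)\varphi(x)\text{ for }u\in\widehat R^\times\}.
\]
Replacing $R$ by an adelic conjugate only translates these functions.

Let $D$ and $d$ be fundamental discriminants of opposite signs, and put
$K=\Q(\sqrt{Dd})$. Then $\chi=\chi_D\circ{\rm N}_{K/\Q}$ is a primitive
character of $\Pic(\cO_c)$, where $\cO_c$ is the order of discriminant $Dd$
and $c$ is its conductor. Given an embedding $K\subset B$ with $K\cap R=\cO_c$,
put
\begin{equation}\label{eq:period}
P(\varphi)=\sum_{t\in\Pic(\cO_c)}\chi(t)\varphi(t),
\end{equation}
where the classes are represented by ideles with $t_p=1$.

\begin{prop}\label{prop:period}
The $\cH$-module $\cP_\m$ is cyclic. There are $D$, $d$, $R$ and an embedding
as above, and an eigenform $\varphi\in\cP_\m$, such that $P(\varphi)$ is a
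unit. Moreover, $(-1)^sD>0$, $p\mid D$, $p\nmid d$, the product $Dd$ is prime
to $M$, and the primes dividing $M$ split in $K$.
\end{prop}

The proof occupies the rest of this section.

\medskip\noindent\emph{Supersingular points.}
Let ${\rm SS}_w$ be the space of forms of weight $w$ on the supersingular
locus of level $\Gamma_0(M)$. These are the functions of triples
$(E,C,\omega)$, with $E$ supersingular, that are homogeneous of degree $-w$ in
the differential $\omega$. Put $\cM=S_{p+3}(\Gamma_0(M);k)$ if $s=2$, and let
$\cM$ be the space of all holomorphic forms of weight $p+1$ and level one over
$k$ if $s=1$. The Hasse invariant has simple zeros, and by Riemann--Roch the
restriction map $\cM\to{\rm SS}_{2\kappa}$ is surjective. Its kernel is
$A\cdot S_{2s}(\Gamma_0(M);k)$. This vanishes at $\m$, by
Lemma~\ref{lem:weights} if $s=2$ and trivially if $s=1$.

For $F\in{\rm SS}_{2-2s}$ and $G\in{\rm SS}_{2\kappa}$, take the sum of the
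residues of the weight two form $FG/A$ at the supersingular points. This is a
perfect pairing. It is $\cH$-equivariant if $T_\ell$ acts on ${\rm SS}_{2-2s}$
as $\ell^s$ times the usual operator. Hence, by Lemma~\ref{lem:theta},
\begin{equation}\label{eq:ss}
({\rm SS}_{2-2s})_\m\cong{\rm Hom}_k(\cM_\m,k)\cong\Tb .
\end{equation}

Choose a supersingular triple $(E_0,C_0,\omega_0)$, and let
$R={\rm End}(E_0,C_0)$. An element $x\in\widehat B^\times$ with $x_p=1$
determines a pair $(E,C)$ and a quasi-isogeny $\phi:E_0\to E$ prime to $p$.
Choose $\omega$ with $\phi^*\omega=\omega_0$, and for $F\in{\rm SS}_{2-2s}$ put
\begin{equation}\label{eq:serre}
\Phi(x)=(\deg\phi)^{s-1}F(E,C,\omega).
\end{equation}
Composing $\phi$ with an element of $B^\times$ that acts on $\omega_0$ by
$b\in\F_{p^2}^\times$ multiplies the right side by $b^{(s-1)(p-1)}$. As in
\cite{Se2}, and for a suitable embedding $\F_{p^2}\subset k$, the map
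$F\mapsto\Phi$ is an $\cH$-isomorphism ${\rm SS}_{2-2s}\cong\cP/\varpi$. By
(\ref{eq:ss}), $\cP_\m$ is non-zero and cyclic. Choose an eigenform
$\varphi\in\cP_\m$ with $\overline\varphi\ne0$. Since $\Tb$ is Gorenstein,
$\overline\varphi$ spans the $\m$-torsion of $\cP/\varpi$.

\medskip\noindent\emph{The choice of $F$ and $D$.}
By the Chinese remainder theorem, there is $\tau\in\cH$ that kills
$S_{2s}(\Gamma_0(M);O)$, kills the components of $\cM$ other than $\cM_\m$,
and maps to a generator of the socle of $\Tb$. Write
$\tau=\sum n^{s-1}b_nT_n$, where $n$ is prime to $2Np$ and the $T_n\in\cH$ are
defined by the recursion of weight two. Then
\[
a_1(\tau G)=\sum_nb_na_n(G)\qquad
\text{for }G\in S_{2s}(\Gamma_0(M);O)\text{ or }G\in\cM .
\]
By Serre duality there is a weakly holomorphic form $F$ of weight $2-2s$ on
$\Gamma_0(M)$ with principal part $\sum b_nq^{-n}$ at $\infty$ and no other
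pole. If $s=1$, take the polynomial in the $j$-function with $a_0(F)=0$. The
coefficients of $F$ lie in $O$. For $s=2$, this is because there are no
non-zero holomorphic forms of negative weight modulo $p$.

By the residue theorem, the restriction of $\overline F$ to the supersingular
locus pairs with $G\in\cM$ to give $-a_1(\tau G)$. So this restriction is
killed by $\m$, and
\begin{equation}\label{eq:eigen}
\text{the function $\Phi$ attached to $\overline F$ is a multiple of }
\overline\varphi .
\end{equation}

By Proposition~\ref{prop:free} there is $h\in\cS_\m$ with
$\tau\overline h\ne0$. By Lemma~\ref{lem:support}, $\tau\overline h$ has a
non-zero coefficient at an index $|D_1|n^2$ prime to $pM$, with $D_1$
fundamental and $(-1)^\kappa D_1>0$. Then $\Sh_{D_1}\tau\overline h$ is
non-zero and killed by $\m$. By Lemma~\ref{lem:theta} and the duality between
$\Tb$ and cusp forms, such a form has $a_1\ne0$. Thus
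\begin{equation}\label{eq:nonzero}
\sum_nb_na_n(\Sh_{D_1}h)\not\equiv0\pmod\varpi .
\end{equation}
By linearity, (\ref{eq:nonzero}) also holds for some $h\in\cS$ with
coefficients in $\Z$, and we fix such an $h$. Put $D=(-1)^{(p-1)/2}pD_1$. This
is a fundamental discriminant with $(-1)^sD>0$, and
\begin{equation}\label{eq:chars}
\chi_D(j)\,j^{s-1}\equiv\chi_{D_1}(j)\,j^{\kappa-1}\pmod p .
\end{equation}

\medskip\noindent\emph{The series of traces.}
Let $m>0$ satisfy $(-1)^{s+1}m\equiv0,1\bmod4$, and put $\Delta=-|D|m$. For a
$\Gamma_0(M)$-invariant function $\Psi$, put
\[
\Tr_m(\Psi)=\sum_{\mathcal Q}
\frac{\chi_D(\mathcal Q)}{w_{\mathcal Q}}\Psi(z_{\mathcal Q}).
\]
Here $\mathcal Q$ runs over the $\Gamma_0(M)$-classes of positive definite
forms $[a,b,c]$ of discriminant $\Delta$ with $M\mid a$. The point
$z_{\mathcal Q}$ is the root in the upper half plane,
$w_{\mathcal Q}\in\{1,2,3\}$ is the order of its stabilizer modulo $\pm1$, and
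$\chi_D(\mathcal Q)$ is the genus character. For $s=2$, let
$\partial F=\theta F+F/(2\pi y)$, where $y={\rm Im}\,z$; this has weight zero.

\begin{lem}\label{lem:zagier}
There is a weakly holomorphic plus form $Z$ of weight $\frac32-s$ on
$\Gamma_0(4M)$ with principal part
\[
\sum_nb_n\sum_{j\mid n}\chi_D(j)\,j^{s-1}q^{-|D|n^2/j^2},
\]
such that $(Z_0,Z_1)$ has no pole at the cusps of $\Gamma_0(M)$ other than
$\infty$, and for $m>0$,
\[
a_m(Z)=\begin{cases}\pm m^{-1/2}\Tr_m(F)&\text{if }s=1,\\
\pm m^{-1}\sqrt D\,\Tr_m(\partial F)&\text{if }s=2.\end{cases}
\]
\end{lem}

For $s=1$ this goes back to \cite{Za}, and it is the case $k=0$ of
\cite[Theorem~1.1]{AlS}. For $s=2$ it is the Zagier lift of \cite{DJ,MP}; we
derive the form stated here in Section~\ref{sec:app}.

\begin{lem}\label{lem:cm}
If $p\nmid m$, then $a_m(Z)\in O$. If $a_m(Z)$ is a unit for some $m>0$ prime
to $pM$, then the conclusion of Proposition~\ref{prop:period} holds.
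\end{lem}

\begin{proof}
Let $p\nmid m$, so that $\ord_p\Delta=1$. Up to a unit, $a_m(Z)$ is
$\Tr_m(F^\sharp)$, where $F^\sharp=F$ if $s=1$ and
$F^\sharp=\sqrt\Delta\,\partial F$ if $s=2$. Each $z_{\mathcal Q}$ gives a
pair $(E,C)$ over $O$ with supersingular reduction and with an endomorphism
$\alpha$ acting on differentials by $\sqrt\Delta$.

Suppose that $s=2$. Let $\omega=dx/y$ and $\omega'=x\,dx/y$ be the basis of
$H^1_{\rm dR}(E/O)$ given by a Weierstrass model with good reduction. Write
\[
\alpha^*\omega'=-\sqrt\Delta\,\omega'+\nu\,\omega,
\qquad\nu=\nu(E,\omega)\in O.
\]
The antiholomorphic line is the $(-\sqrt\Delta)$-eigenspace of $\alpha^*$, so
it is spanned by $\omega'-\nu\omega/(2\sqrt\Delta)$. It is also spanned by
$\omega'\pm E_2^*(E,\omega)\omega/12$, with a universal sign, where
$E_2^*=E_2-3/(\pi y)$ (see \cite[Appendix~1]{Ka1}). Now
\[
\partial F=(\theta F+E_2F/6)-E_2^*F/6,
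\]
and the first term is a weakly holomorphic modular function with coefficients
in $O$. Hence $F^\sharp(E,C)$ is integral, and
\[
F^\sharp(E,C)\equiv\pm\nu(E,\omega)F(E,C,\omega)\pmod\varpi .
\]
Let $\phi:E_0\to E$ be an isogeny prime to $p$ between two such curves, with
$\phi^*\omega=\omega_0$. Then
$\phi^*\omega'\in(\deg\phi)\omega_0'+O\omega_0$. Since $\phi$ commutes with
$\alpha$, we get
$\nu(E,\omega)\equiv(\deg\phi)\,\nu(E_0,\omega_0)\bmod\varpi$. So on the curves
isogenous to $E_0$ in this way, the reduction of $F^\sharp$ is a constant
multiple of the function (\ref{eq:serre}), formed with the reduction of $E_0$
as base point. For $s=1$ the same statements are immediate. This proves the
first assertion.

Suppose now that $m$ is prime to $pM$ and that $a_m(Z)$ is a unit. Let $d$ be
the fundamental discriminant in the square class of $(-1)^{s+1}m$. The sum
defining the trace is not empty, so $\Delta$ is a square modulo $4M$, and the
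primes dividing $M$ split in $K$. The points with $\chi_D(\mathcal Q)\ne0$
fall into orbits under groups $\Pic(\cO)$, for orders $\cO\subset\cO_c$ of
conductor prime to $pM$. On each orbit $w_{\mathcal Q}$ is constant and the
genus character is $\pm\chi$. Some orbit contributes a unit. By
(\ref{eq:eigen}) and the previous paragraph,
$\sum_{t\in\Pic(\cO)}\chi(t)\varphi(t)$ is then a unit. Finally, apply the
trace relations for CM points \cite[\S2.4]{BD} at the primes dividing
$[\cO_c:\cO]$. Since $\varphi$ is an eigenform and $6$ is a unit, they show
that this sum lies in $O\cdot P(\varphi)$, for a base point with
multiplication by $\cO_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
The exponents in the principal part of $Z$ are divisible by $p$. We first
check that all coefficients of $Z$ lie in $O$. If not, some multiple
$\varpi^aZ$ with $a>0$ has a non-zero reduction. That reduction has no poles,
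and it lies in $k[[q^p]]$ by Lemma~\ref{lem:cm}. Its product with
$\vartheta^p$ has weight $\frac{p+3}2-s$, strictly between $0$ and $p-1$. This
contradicts (K).

By Lemmas~\ref{lem:support}(ii) and~\ref{lem:cm}, it now suffices to show that
$\theta\overline Z\ne0$. Suppose instead that $\overline Z\in k((q^p))$, and
put
\[
W=h_0^{\,p}Z_0+h_1^{\,p}Z_1 .
\]
Its weight is
\[
p\Big(\kappa+\frac12\Big)+\frac32-s=2p+j_0(p-1),
\qquad\text{where }j_0=s+\frac{p-3}2<p .
\]
Modulo $p$, raising the entries of (\ref{eq:weil}) to the $p$-th power fixes
them if $p\equiv1\bmod4$ and conjugates them otherwise. Since
$\kappa+\frac{p-1}2\equiv s\bmod2$, the vectors $(h_0^p,h_1^p)$ and
$(Z_0,Z_1)$ transform by dual representations modulo $\varpi$. So
$\overline W$ is a weakly holomorphic form on $\Gamma_0(M)$. It vanishes at
the cusps other than $\infty$, and its expansion lies in $k((q^p))$.

The meromorphic form $\overline W/A^{j_0}$ has weight $2p$ and the same
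expansion. A function on a curve over $k$ whose differential vanishes is a
$p$-th power. Hence
\[
\overline W/A^{j_0}=G^p
\]
for a meromorphic form $G$ of weight two on $\Gamma_0(M)$. After adding
auxiliary level structure at $2$, the zeros of $A$ are simple. As $j_0<p$, the
form $G$ has no pole at a supersingular point. So $G\,dq/q$ is a differential
on $X_0(M)_k$ whose only possible pole is $\infty$, and its residue there is
zero. Thus $a_0(\overline W)=0$.

On the other hand, $h$ has coefficients in $\Z$, so by (\ref{eq:shim}) and
(\ref{eq:chars}),
\begin{align*}
a_0(W)&\equiv\sum_{n>0}a_n(h)\,a_{-pn}(Z)\\
&=\sum_nb_n\sum_{j\mid n}\chi_D(j)\,j^{s-1}a_{|D_1|n^2/j^2}(h)
\equiv\sum_nb_na_n(\Sh_{D_1}h)\pmod\varpi .
\end{align*}
This contradicts (\ref{eq:nonzero}).
\end{proof}

\section{Proofs of Theorems~\ref{thm:twist}, \ref{thm:hecke}
and~\ref{thm:sq}}\label{sec:proofs}

We shall use Gross's formula \cite{Gr}, as generalized by Cai, Shu and Tian
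\cite[Theorems~1.2 and~1.10]{CST}. Let $\delta^+>0>\delta^-$ be fundamental
discriminants, and attach $K$, $\chi$ and $\cO_c$ to them as in
Section~\ref{sec:traces}. Let $g$ be a newform of weight two on
$\Gamma_0(N_g)$, with $N_g$ prime to $c$. Suppose that the local root numbers
of $(g,\chi)$ determine a definite quaternion algebra. Let $\varphi'$ be the
test vector attached to $g$ and $\chi$ on the class set of an order of
discriminant $N_g$ that meets $K$ in $\cO_c$. Then
\begin{equation}\label{eq:cst}
L(g\otimes\chi_{\delta^+},1)\,L(g\otimes\chi_{\delta^-},1)
=2^{-\mu}\,\frac{8\pi^2(g,g)}{u^2\sqrt{|\delta^+\delta^-|}}\cdot
\frac{P(\varphi')^2}{\sum_x\varphi'(x)^2/w_x}\,.
\end{equation}
Here $(g,g)=\int_{X_0(N_g)}|g|^2dx\,dy$ and $u=[\cO_c^\times:\Z^\times]$. The
integer $\mu$ counts the primes dividing $N_g$ that ramify in $K$, and
$w_x\mid12$ is the order of the stabilizer of $x$ modulo $\pm1$. The Euler
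factors at ramified primes whose square divides $N_g$ are omitted on the left.

We need two cases. In the first, $N_g=N$ and $\varphi'=\varphi$ is the
eigenfunction on the class set of an Eichler order. We then put
$(\varphi_1,\varphi_2)=\sum_x\varphi_1(x)\varphi_2(x)/w_x$.

The second case is that of Proposition~\ref{prop:period} with $s=2$. Then
$\varphi$ corresponds to a newform $g$ of level $Np^2$, supercuspidal of depth
zero at $p$, and the omitted Euler factor is $1$. The local root numbers are
the right ones because $P(\varphi)\ne0$. Let $\Pi=\sqrt{Dd}\in K_p$, and put
$(\varphi_1,\varphi_2)=\sum_x\varphi_1(x)\varphi_2(x\Pi)/w_x$, summed over the
class set of $R$. The order in (\ref{eq:cst}) is $\Z_p+\Pi R_p$ at $p$, and
$\varphi'=\varphi+\chi(\Pi)\varphi(\,\cdot\,\Pi)$. Thus
$P(\varphi')=2P(\varphi)$, and the sum in the denominator of (\ref{eq:cst}) is
$\pm2(p+1)(\varphi,\varphi)$.

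In both cases the pairing $(\ ,\ )$ is perfect and $\cH$ is self-adjoint. Let
$\langle\ ,\ \rangle$ be the intersection pairing on $X_0(N_g)$, and let
$\langle\ ,\ \rangle_g$ be its $g$-component. By (\ref{eq:birch}) and
Riemann's bilinear relation,
\[
\langle e_{\delta^+},e_{\delta^-}\rangle_g=
\pm\frac{\sqrt{|\delta^+\delta^-|}\,
L(g\otimes\chi_{\delta^+},1)\,L(g\otimes\chi_{\delta^-},1)}{4\pi^2(g,g)} .
\]
Therefore
\begin{equation}\label{eq:gross}
\langle e_{\delta^+},e_{\delta^-}\rangle_g
=\upsilon\,\frac{P(\varphi)^2}{(\varphi,\varphi)},
\end{equation}
where $\upsilon\in\Z_{(p)}^\times$ does not depend on $g$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Take $D$, $d$ and $\varphi$ from Proposition~\ref{prop:period}, and let $g$ be
the newform corresponding to $\varphi$. Then $(\delta^+,\delta^-)$ is $(D,d)$
if $s=2$, and $(d,D)$ if $s=1$. Let $\T'$ be the image of $\cH$ in
${\rm End}(\cP_\m)$. Since $\cP_\m$ is cyclic, it is free of rank one over
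$\T'$. So the endomorphism $x\mapsto(x,\varphi)\varphi$ lies in $\T'$. It
equals $(\varphi,\varphi)\epsilon_g$, where $\epsilon_g$ is the idempotent
of $g$.

Let $\gamma\in H^1(X_0(N_g),O)_\m$ be the class
$\langle e_{\delta^+},\cdot\,\rangle$. By (\ref{eq:gross}),
$\epsilon_g\gamma\ne0$. Let $\psi$ be a primitive integral class proportional
to $\epsilon_g\gamma$.

\smallskip\noindent\emph{Claim:} $(\varphi,\varphi)\epsilon_g\gamma$ is
integral.

\smallskip
For $s=1$ this is clear, because $\cH$ acts on $H^1(X_0(N),O)_\m$ through
$\T'$ by the Jacquet--Langlands correspondence. Let $s=2$. Put
$\mathcal G={\rm PGL}_2(\F_p)$, let $\mathcal T$ be its diagonal torus, and put
\[
Y=H^1(\Gamma_0(N),O[\mathcal G])_\m .
\]
This is a torsion-free module with commuting actions of $\mathcal G$ and
$\cH$. By Shapiro's lemma, $Y^{\mathcal T}=H^1(X_0(Np^2),O)_\m$ and
$Y^{\mathcal G}=H^1(X_0(N),O)_\m$. The inclusion of the second in the first is
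pull-back along the map $\beta:z\mapsto pz$.

Let $\sigma_\xi$ be the cuspidal representation of $\mathcal G$ attached to
$\xi$. Its reduction has constituents $1$ and $\Sym^{p-3}\otimes\det$. The
only irreducible representations of $\mathcal G$ in characteristic zero whose
reductions contain $1$ or $\Sym^{p-1}$ are $1$, $\sigma_\xi$ and the Steinberg
representation \cite[Lemma~3.1.1]{CDT}. By Lemma~\ref{lem:weights}, only these
three occur in $Y[1/p]$. Since $p\mid D$,
\[
\beta_*e_D=\sum_{a\bmod D}\chi_D(a)\{-pa/D,\infty\}=0,
\]
so $\gamma$ has no trivial component. The Steinberg representation has defect
zero, so its idempotent lies in $O[\mathcal G]$. Hence the
$\sigma_\xi$-component of $\gamma$ is integral. By the Jacquet--Langlands
correspondence, the newforms in the $\sigma_\xi$-part of $Y[1/p]$ are exactly
those that occur in $\cP_\m$. So $\cH$ acts on that part through $\T'$, and
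the claim follows.

By the claim and (\ref{eq:gross}), $P(\varphi)^2\in\psi(e_{\delta^-})O$. Thus
\[
\overline\psi(e_{\delta^-})\ne0 .
\]
The class $\overline\psi$ is killed by $\m$. If $s=1$, it follows that
$e_{\delta^-}\notin\m H^-_\m$, and we are done.

Let $s=2$. The $k[\mathcal G]$-module $Y'\subset Y/\varpi$ generated by
$\overline\psi$ is a quotient of the reduction of a lattice in $\sigma_\xi$.
By Lemma~\ref{lem:weights}, $\Sym^{p-3}\otimes\det$ does not embed in
$Y/\varpi$. So $Y'$ contains a non-zero $\mathcal G$-invariant vector. But
$\sigma_\xi^{\mathcal T}$ is a line and $\mathcal T$ has order prime to $p$,
so $(Y')^{\mathcal T}=k\overline\psi$. Hence $\overline\psi$ is
$\mathcal G$-invariant. By exactness, $\overline\psi=\beta^*\psi_0$ for a class
$\psi_0\in H^1(X_0(N),k)$ killed by $\m$. Since $p\nmid d$, we have
$\beta_*e_d=\chi_d(p)e_d$. So $\psi_0(e_d)\neq0$, and $e_d$ generates
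$H^-_\m$.
\end{proof}

The next argument is that of \cite[\S5]{Ag}, which builds on \cite{Re} and on
a suggestion of Merel. We carry it out in $\T_\m$.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
If $e_\delta=0$ in $H^+_\m$, take $\sigma=0$. Otherwise put $\delta^+=\delta$,
and let $\delta^-$ be given by Theorem~\ref{thm:twist}. By (H), all eigenforms
$g$ belonging to $\m$ are new, and they have the same eigenvalues $\pm1$ at
the primes dividing $N$. For one of them the left side of (\ref{eq:cst}) is
non-zero. So the local root numbers determine a definite quaternion algebra,
the same for all $g$. Let $\cP'$ be the module of $\Z_p$-valued functions on
the class set of its Eichler order of discriminant $N$.

The module $\cP'_\m$ is free of rank one over $\T_\m$. To see this, add level
$\Gamma_Q$ at the primes dividing $Q$. The group $\Delta_Q$ acts freely on the
new class set because $p\ge5$. The ring $R_Q$ acts on the $\m_Q$-part of the
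functions on it, by the Jacquet--Langlands correspondence. By
Lemma~\ref{lem:free}, the invariants modulo $\varpi$ are free over $\Tb$. The
projection from $\cP'_\m\otimes_{W(\T/\m)}k$ to these invariants is a map
between spaces of equal dimension, as in Proposition~\ref{prop:free}. It is
injective, as one sees by adding one prime $\ell\mid Q$ at a time. Indeed, an
eigenfunction of level prime to $\ell$ killed by $U_\ell-\alpha_\ell^{-1}$ is
invariant under ${\rm SL}_2(\Q_\ell)$, and hence Eisenstein by strong
approximation.

Let $x$ generate $\cP'_\m$. The functional (\ref{eq:period}) is
$(\sigma x,\cdot\,)$ for some $\sigma\in\T_\m$. Multiplying (\ref{eq:gross})
by $g(t)$ and summing over $g$, we get
\[
\langle te_\delta,e_{\delta^-}\rangle=\upsilon\,(t\sigma^2x,x)
\qquad\text{for all }t\in\T_\m .
\]
The functional $t\mapsto\upsilon(tx,x)$ generates ${\rm Hom}(\T_\m,\Z_p)$.
Since $e_{\delta^-}$ generates $H^-_\m$, the map that sends $y$ to
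$t\mapsto\langle ty,e_{\delta^-}\rangle$ is an isomorphism
$H^+_\m\to{\rm Hom}(\T_\m,\Z_p)$. Let $y$ be the generator that corresponds to
this functional. Then $e_\delta=\sigma^2y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Up to a power of $2$, the ratio $L(A_f,1)/\Omega(A_f)$ is the lattice index of
the image of $\T e_1$ in the image of $H^+$ in $H_1(A_f,\Q)$. This follows
from \cite[\S4]{AgS}, since the Manin constant is a power of $2$ \cite{ARS}.
As the $H^+_\m$ are free,
\begin{equation}\label{eq:sum}
\ord_q\frac{L(A_f,1)}{\Omega(A_f)}
=\sum_{\lambda\mid q}[\F_\lambda:\F_q]\,v_\lambda(f,1),
\end{equation}
where $\F_\lambda$ is the residue field of $\lambda$.

Suppose that $\lambda$ lies over a non-Eisenstein $\m$. Then
$v_\lambda(f,1)\ge0$. If (H) holds, this integer is even by
Theorem~\ref{thm:hecke}. If (H) fails, then $q\neq N$, and $\rb$ is
irreducible and ramified at $N$. In this situation $v_\lambda(f,1)$ is the
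length of the $\lambda$-primary Selmer group of $f$ plus the valuation of the
Tamagawa factor at $N$. This is \cite[Theorem~B]{Sk} if $\lambda$ is ordinary,
and \cite[Theorem~B]{CLW} if it is not. (The regularity assumed in \cite{CLW}
holds in weight two by \cite{CE}.) The Tamagawa factor is a unit because $\rb$
is ramified at $N$. The Selmer group is finite, and it carries a
non-degenerate alternating pairing \cite{Fl}. So $v_\lambda(f,1)$ is again
even.

There is an Eisenstein $\m$ over $q$ only if $q$ divides the numerator of
$\frac{N-1}{12}$, and then there is just one. By \cite[II.18.10]{Ma}, the
Eisenstein ideal of $\T_\m$ has a generator $\iota$, and $\iota e_1$ generates
$H^+_\m$. Let $q^a$ be the order of the cyclic group $(\T/I_f)_\m/(\iota)$;
put $a=0$ if there is no such $\m$. The Eisenstein primes contribute $-a$ to
(\ref{eq:sum}). Moreover $q^a$ is the $q$-part of the order of the image of
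$(0)-(\infty)$ in $A_f$. By \cite[Theorem~B]{Em}, that order equals each of
$|A_f(\Q)|$, $|A_f^\vee(\Q)|$ and $c_N(A_f)$. Hence $\ord_q(\ansha)$ is the
sum of the non-Eisenstein terms of (\ref{eq:sum}), and both assertions follow.
\end{proof}

\section{Appendix: the Zagier lift in weight $-2$}\label{sec:app}

We prove Lemma~\ref{lem:zagier} for $s=2$. The computation is that of
\cite{DJ,MP}, and we include it because the powers of $D$ and $m$ matter.
Recall that $D>0$, and that $b_n=0$ unless $n$ is prime to $M$. Write
$e(x)=e^{2\pi ix}$.

For $4\mid c$, let $K^+$ be the modified Kloosterman sum of \cite{DIT}, and
put
\[
S_n(c)=\sum_{\substack{b\bmod c\\ b^2\equiv\Delta\ (c)}}
\chi_D\Big(\Big[\frac c4,b,\frac{b^2-\Delta}c\Big]\Big)\,
e\Big(\frac{2nb}c\Big).
\]
Kohnen's identity (\cite[Proposition~5]{Ko2}, \cite[Proposition~1]{DIT}) is
\begin{equation}\label{eq:salie}
S_n(c)=\sum_{j\mid(n,c/4)}\chi_D(j)\sqrt{j/c}\;K^+(-m,Dn^2/j^2;c/j).
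\end{equation}
For $\nu>0$ with $\nu\equiv0,1\bmod4$, let $\mathcal F_\nu$ be the harmonic
Maass--Poincar\'e series of weight $-\frac12$ in the plus space of level $4M$.
It has principal part $q^{-\nu}$, and no pole at the other cusps of
$\Gamma_0(M)$. By \cite{DJ,MP}, its coefficient at $m>0$ is
$\pm(\nu/m)^{3/4}C(\nu)$, with a universal sign, where
\[
C(\nu)=\pi\sqrt2\sum_{4M\mid c}\frac{K^+(-m,\nu;c)}c\,
I_{3/2}\Big(\frac{4\pi\sqrt{\nu m}}c\Big).
\]

Let $\Psi_n$ be the sum over $\Gamma_\infty\backslash\Gamma_0(M)$ of the
translates of $2\pi\sqrt{ny}\,I_{3/2}(2\pi ny)e(-nx)$. The function
$\partial F+\sum nb_n\Psi_n$ is bounded, and it has eigenvalue $-2$ for the
non-negative Laplacian. So it is zero. Unfolding the trace and putting $c=4a$
gives
\[
\Tr_m(\Psi_n)=\pi\sqrt{2n}\,|\Delta|^{1/4}\sum_{4M\mid c}
\frac{S_n(c)}{\sqrt c}\,I_{3/2}\Big(\frac{4\pi n\sqrt{|\Delta|}}c\Big).
\]
These series converge absolutely. Insert (\ref{eq:salie}). Since $j$ is prime
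to $M$, the quotient $c/j$ again runs over the multiples of $4M$, and we find
\[
\Tr_m(\Psi_n)=\sqrt n\,(Dm)^{1/4}\sum_{j\mid n}\chi_D(j)\,j^{-1/2}\,
C(Dn^2/j^2).
\]
Now put
\[
Z=\sum_nb_n\sum_{j\mid n}\chi_D(j)\,j\,\mathcal F_{Dn^2/j^2}.
\]
It has the required principal part, and its coefficient at $m>0$ is
\[
\pm\Big(\frac Dm\Big)^{3/4}\sum_nb_nn^{3/2}\sum_{j\mid n}\chi_D(j)\,j^{-1/2}\,
C(Dn^2/j^2)=\mp\frac{\sqrt D}m\Tr_m(\partial F).
\]
Finally, let $h'$ be a cuspidal plus form of weight $\frac52$ and level $4M$.
Then $\Sh_Dh'\in S_4(\Gamma_0(M))$. The pairing of $h'$ with the principal
part of $Z$ is
\[
\sum_nb_na_n(\Sh_Dh')=a_1(\tau\Sh_Dh')=0 .
\]
By \cite[Proposition~3.5]{BF}, $Z$ is weakly holomorphic. \qed

\end{document}
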